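\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\textup{B}}
\newcommand{\VC}{\textup{VC}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PP}{\mathbb{P}}

\title{Blowup thresholds: rational values and a formula for all graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The blowup threshold $\delta_{\B}(H)$ is the minimum degree density above which every maximal $H$-free graph is a blowup of a bounded graph. The VC-dimension threshold $\delta_{\VC}(H)$ is the density above which every such graph has bounded VC-dimension. Both were introduced by Huang, Liu, Rong and Xu, and both have so far been determined only for special families of graphs. We prove two general results.

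First, every rational number in $(0,\frac12)$ is the blowup threshold of a $3$-chromatic graph, and the same is true for the VC-dimension threshold. Thus the values of each threshold on $3$-chromatic graphs are dense in their entire possible range, whereas the chromatic threshold takes only three values on these graphs.

Second, for every non-bipartite graph $H$ we express each of the two thresholds as a supremum over finite templates. This yields an algorithm that computes $\delta_{\B}(H)$ and $\delta_{\VC}(H)$ to any prescribed accuracy, and gives a variational solution to the problem, posed by Huang, Liu, Rong and Xu, of determining $\delta_{\VC}(H)$ for a given graph $H$.
\end{abstract}

\section{Introduction}

\subsection{Overview}
How much structure does a linear minimum degree impose on an $H$-free graph? The oldest form of this question, due to Erd\H{o}s and Simonovits~\cite{ErS}, concerns the \emph{chromatic threshold} $\delta_\chi(H)$. This is the infimum of those $\alpha$ for which $H$-free graphs $G$ with $\delta(G)\ge\alpha|G|$ have bounded chromatic number. Allen, B\"ottcher, Griffiths, Kohayakawa and Morris~\cite{ABGKM} determined it for every graph. In particular, if $\chi(H)=r\ge3$, then
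\[
\delta_\chi(H)\in\Big\{\frac{r-3}{r-2},\ \frac{2r-5}{2r-3},\ \frac{r-2}{r-1}\Big\}.
\]
The \emph{homomorphism threshold} $\delta_{\hom}(H)$ asks for more, namely a homomorphism to a bounded $H$-free graph. It agrees with $\delta_\chi$ on cliques~\cite{Luc,GL}, and it is unknown for every odd cycle of length at least five~\cite{ES,San,WWX}.

Huang, Liu, Rong and Xu~\cite{HLRX} proposed two thresholds that concern the graph $G$ itself instead of an image of it. Two vertices are \emph{twins} if they have the same neighborhood. Let $\kappa_{\B}(G)$ be the number of twin classes of $G$, that is, the least order of a graph of which $G$ is a blowup. Let $\kappa_{\VC}(G)$ be the VC-dimension of the set system $\{N(v):v\in V(G)\}$. For $\star\in\{\B,\VC\}$, put
\[
\delta_\star(H):=\inf\big\{\alpha\ge0:\ \exists\,C\ \text{s.t.}\ \forall\ \text{maximal $H$-free } G,\ \ \delta(G)\ge\alpha|G|\Rightarrow\kappa_\star(G)\le C\big\}.
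\]
These are the \emph{blowup threshold} and the \emph{VC-dimension threshold} of $H$. They satisfy $\delta_\chi\le\delta_{\hom}\le\delta_{\B}$ and $\delta_{\VC}\le\delta_{\B}$.

It was proved in~\cite{HLRX} that $\delta_{\B}(C_{2k-1})=\frac1{2k-1}$, and the problem of determining $\delta_{\VC}(H)$ for a given $H$ was raised there. Huang, Liu and Rong~\cite{HLR} showed that $\delta_{\B}$ is positive on non-bipartite graphs, that it is not monotone, and that it takes the value $\frac14$. Gishboliner, Huang and Liu~\cite{GHL} determined $\delta_{\VC}$ for complete tripartite graphs and odd cycles. They also proved that $\delta_{\VC}(H)>\frac{r-3}{r-2}$ whenever $\chi(H)=r\ge3$, and that the four thresholds above are pairwise distinct parameters. See the survey~\cite{HL} for more.

These results leave two basic questions open. Which numbers occur as thresholds? And is there a description of the thresholds that is valid for every graph?

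\subsection{The values of the thresholds}
Call $\alpha$ a \emph{jump} for a threshold if some interval $(\alpha,\alpha+c)$ contains none of its values. Every $\alpha<1$ is a jump for $\delta_\chi$. As observed in~\cite{HLRX}, the odd cycles show that $0$ is not a jump for $\delta_{\B}$. To our knowledge, no accumulation point of either $\delta_{\B}$ or $\delta_{\VC}$ was known in the open interval $(0,\frac12)$. Our first result shows that neither threshold has any jump below $\frac12$.

\begin{theorem}\label{thm:rational}
For $\star\in\{\B,\VC\}$ and every rational number $\theta\in(0,\frac12)$, there is a $3$-chromatic graph $H$ with $\delta_\star(H)=\theta$.
\end{theorem}

By the Erd\H{o}s--Stone theorem, both thresholds are at most $\frac12$ on $3$-chromatic graphs. So in each case the closure of the set of values on these graphs is exactly $[0,\frac12]$.

The graphs in Theorem~\ref{thm:rational} are explicit. For even $\ell$, let $\Theta_\ell$ consist of an edge, called the \emph{spine}, and two internally disjoint paths of length $\ell$ between its ends, called the \emph{arcs}. To form $H(a,t,\ell)$, take $t$ disjoint copies of $\Theta_\ell$ and choose one end of each spine as the \emph{root} of that copy. Then add two vertices $z_1,z_2$, and join both of them to the roots of the first $a$ copies. This graph is $3$-chromatic.

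\begin{theorem}\label{thm:exact}
Let $a\ge4$, $t\ge2a-2$, and let $\ell\ge6t+6$ be even. Then $H=H(a,t,\ell)$ satisfies
\[
\delta_{\B}(H)=\frac{a-1}{t+1}\qquad\text{and}\qquad\delta_{\VC}(H)=\frac{a-1}{t+2}.
\]
\end{theorem}

To deduce Theorem~\ref{thm:rational} for $\theta=p/q$, take $a=3p+1$, with $t=3q-1$ if $\star=\B$ and $t=3q-2$ if $\star=\VC$.

\subsection{A formula for all graphs}
Theorem~\ref{thm:rational} rules out a classification by a discrete list of values, like the one for $\delta_\chi$. Nevertheless, both thresholds have a description in finite terms.

In Section~\ref{sec:templates} we define \emph{$\star$-templates}. A template $\T$ is a finite object that generates an infinite family of graphs. Each of these graphs consists of a small part, which forces $\kappa_\star$ to be large in every $H$-free supergraph, and a large part, which supplies the minimum degree. The \emph{degree} $d(\T)$ is a rational number that is read off from $\T$. Whether all graphs in the family are $H$-free is decided by a finite check.

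\begin{theorem}\label{thm:formula}
For every non-bipartite graph $H$ and $\star\in\{\B,\VC\}$,
\[
\delta_\star(H)=\sup\big\{d(\T):\ \T\text{ is an $H$-free $\star$-template}\big\}.
\]
Moreover, there is an algorithm that, given $H$ and a rational $\eps>0$, outputs an interval of length at most $\eps$ containing $\delta_\star(H)$.
\end{theorem}

For bipartite $H$ both thresholds are zero. The formula is not a closed form, and we claim no useful bound on the running time. Its content is that every sequence of dense maximal $H$-free graphs of unbounded complexity can be replaced, at an arbitrarily small loss in degree, by a sequence with a single finite description.

\subsection{Our approach}
The two parts of $H(a,t,\ell)$ play different roles. The arcs are so long that in a dense graph they can be rerouted around a missing edge and then restored to their exact length. The vertices $z_1,z_2$ are available by averaging as soon as the degree of the roots exceeds $\frac{a-1}{t}n$. The exact thresholds lie slightly below this value, for the following reason. Unboundedly many twin classes force one copy of $\Theta_\ell$ to have two possible roots with almost disjoint neighborhoods, and unbounded VC-dimension forces two such copies. The averaging then runs over $t+1$ or $t+2$ vertices. Adjusting path lengths through large common neighborhoods is a familiar step in the study of odd cycles, see~\cite{ES,HLRX,WWX}. In the lower bounds we protect a pattern by non-edges whose addition creates $H$, as in~\cite{GHL}.

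The difficulty in Theorem~\ref{thm:formula} is to pass from a large obstruction to one that can be extended indefinitely, without losing degree and without creating $H$. We use the regularity lemma and structural Ramsey theory to make the obstruction homogeneous. The neighborhoods of the dense part then form random arrays, to which we apply a representation theorem of Kallenberg~\cite{Kal}. To make the representation finite we sample Lebesgue density points, an idea taken from the proof of the removal lemma by Elek and Szegedy~\cite{ElS}. The form of the theorem is modelled on the finite approximations for directed Tur\'an problems of Brown, Erd\H{o}s and Simonovits~\cite{BES}.

\medskip
\noindent\textbf{Notations.} We write $|G|$ for the order of $G$ and $[m]=\{1,\dots,m\}$. A non-edge of an $H$-free graph is \emph{blocked} if adding it creates a copy of $H$. A blocked non-edge remains a non-edge in every $H$-free supergraph, and every non-edge of a maximal $H$-free graph is blocked. A \emph{theta} is a copy of $\Theta_\ell$. For Theorem~\ref{thm:exact} we treat both thresholds together by setting
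\[
s=1\ \text{ if }\star=\B,\qquad s=2\ \text{ if }\star=\VC,\qquad\text{and}\qquad\theta=\frac{a-1}{t+s}.
\]

\medskip
\noindent\textbf{Structure of this paper.} Sections~\ref{sec:lower} and~\ref{sec:upper} prove the lower and upper bounds in Theorem~\ref{thm:exact}. Section~\ref{sec:templates}, which is independent of them, proves Theorem~\ref{thm:formula}. Section~\ref{sec:conclusion} contains open problems.

\section{Lower bound constructions for Theorem~\ref{thm:exact}}\label{sec:lower}

Let $H=H(a,t,\ell)$, and note that $\theta<\frac12$. Fix $m$ and a set $\Lambda\subseteq[m]\times[m]$. If $s=1$ we take $\Lambda=\{(i,i):i\in[m]\}$, and if $s=2$ the set $\Lambda$ is arbitrary. Let $n$ be large and sufficiently divisible.

\begin{definition}\label{def:host}
Start with a complete bipartite graph with parts $A,B$, where $|A|=\theta n$ and $|B|=(1-\theta)n$. Fix $S\subseteq B$ with $|S|=\theta n$. Add $t$ vertex-disjoint \emph{units} on new vertices, as follows.
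\begin{enumerate}[(a)]
\item There are $s$ stars with $m$ leaves each, and all their vertices are complete to $S$. The leaves of the first star are $v_1,\dots,v_m$. If $s=2$, the leaves of the second are $v'_1,\dots,v'_m$.
\item There are $a-1-s$ single edges whose ends are complete to $A$.
\item There are $t-a+1$ further single edges. Each vertex of $S$ is joined to both ends of $a-1-s$ of them, and each vertex of $B\setminus S$ to both ends of $a-1$ of them. The choices are spread evenly, so that all these ends have equally many neighbors in $B$.
\end{enumerate}
Choose $a-s$ units of type (c), and let $P$ contain one end of each. These choices are possible because $t-a+1\ge a-1$. Finally, add \emph{coding vertices}, each complete to $A\cup P$.
\begin{itemize}
\item For $i\in[m]$ add $y_i$, and join it to $v_j$ whenever $(i,j)\in\Lambda$.
\item If $s=2$, also join $y_i$ to $v_i'$, and for each $(i,j)\notin\Lambda$ add a vertex $y_{ij}$ joined to $v_j$ and $v'_i$.
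\end{itemize}
Call the resulting graph $G$.
\end{definition}

The coding vertices have the following property.
\begin{equation}\label{eq:unique}
\text{Any $s$ leaves, one from each star, have exactly one common coding neighbor.}
\end{equation}

\begin{prop}\label{prop:host}
The graph $G$ has the following properties.
\begin{enumerate}[\upshape(1)]
\item $\delta(G)\ge(\theta-o(1))|G|$ as $n\to\infty$.
\item $G$ is $H$-free.
\item For every $(i,j)\notin\Lambda$, the pair $y_iv_j$ is a blocked non-edge.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), since $a-1=\theta(t+s)$, an end of a unit of type (c) has
\[
\frac{(a-1)(1-\theta)-s\theta}{t-a+1}\,n=\theta n
\]
neighbors in $B$. Every other vertex is complete to $A$, to $B$ or to $S$. Also $|G|=n+o(n)$.

For (2), put $A$ and the units of types (a) and (c) on one side, and all other vertices on the other side. The only edges inside a side are the edges of the units. Hence every odd cycle uses an edge of a unit. Suppose that $G$ contains a copy of $H$. No unit has two disjoint edges and there are $t$ units, so each of the $t$ thetas uses edges of exactly one unit, and different thetas use different units.

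The two odd cycles of a theta meet exactly in its spine. Therefore, if its unit is a single edge, then this edge is the spine. If its unit is a star, then the center of the star is an end of the spine, so the root lies in the star or in $S$. Accordingly, say that a vertex \emph{sees} a single-edge unit if it has a neighbor in that unit, and \emph{sees} a star if it has a neighbor in that star or in $S$. Both $z_1$ and $z_2$ must see at least $a$ units.

A vertex of $A$ sees the $s$ stars and the $a-1-s$ units of type (b). A vertex of $S$ sees the $s$ stars and $a-1-s$ units of type (c). A vertex of $B\setminus S$ sees $a-1$ units. A vertex of a unit sees at most $s+1\le a-1$ units. So $z_1$ and $z_2$ are coding vertices, and their $a$ neighbors in $H$ are the vertices of $P$ and one leaf of each star. This contradicts~\eqref{eq:unique}.

For (3), take the leaf $v_j$, and also $v'_i$ if $s=2$. In each star select the edge at the chosen leaf, and select all single-edge units. The two ends of each of these $t$ edges lie on the same side, and both have linearly many neighbors in $A\cup B$. Since $A$ is complete to $B$, these edges are the spines of $t$ disjoint thetas whose other vertices lie in $A\cup B$. By~\eqref{eq:unique}, some coding vertex $y$ is complete to $P$ and to the chosen leaves, and $y\ne y_i$. After adding $y_iv_j$, the vertex $y_i$ has the same property. This gives a copy of $H$ with $\{z_1,z_2\}=\{y,y_i\}$.
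\end{proof}

Extend $G$ to a maximal $H$-free graph $G'$ on the same vertex set. By~(3), $y_iv_j\in E(G')$ if and only if $(i,j)\in\Lambda$. If $s=1$, then $v_1,\dots,v_m$ lie in distinct twin classes of $G'$. If $s=2$ and $m=2^d$, we may choose $\Lambda$ so that $\{v_1,\dots,v_d\}$ is shattered. As $m$ is arbitrary, $\delta_\star(H)\ge\theta$.

\section{Upper bound of Theorem~\ref{thm:exact}}\label{sec:upper}

Let $H=H(a,t,\ell)$, fix $\alpha>\theta$, and put $\eta=(\alpha-\theta)2^{-t-s}$. Choose constants
\[
C\gg M'\gg M\gg|H|,\ 1/\eta .
\]
Suppose for a contradiction that $G$ is an $n$-vertex maximal $H$-free graph with $\delta(G)\ge\alpha n$ and $\kappa_\star(G)\ge C$. Note that $n\ge C$. Each step below involves a number of vertices that is bounded in terms of $M'$. A vertex is \emph{new} if it is different from all vertices considered so far.

\subsection{Close vertices}
Call two distinct vertices \emph{close} if they have at least $\eta n$ common neighbors, and \emph{far} otherwise.

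\begin{fact}\label{fact:average}
Among any $t+s$ vertices, some $a$ have at least $\eta n$ common neighbors. In particular, two of them are close.
\end{fact}

\begin{proof}
Let $cn$ be the number of vertices with at least $a$ neighbors among the given ones. Counting edges gives $(t+s)\alpha\le a-1+c(t+s)$, so $c\ge\alpha-\theta$. Now apply the pigeonhole principle to the at most $2^{t+s}$ subsets of size $a$.
\end{proof}

\begin{fact}\label{fact:paths}
\begin{enumerate}[\upshape(1)]
\item If $x,y$ are close and $2\le k\le\ell$ is even, then there is an $x$--$y$ path of length $k$ whose interior vertices are new.
\item Every path of length $\ell+4$ can be replaced by a path of length $\ell$ with the same ends, each of whose vertices is new or lies on the original path.
\end{enumerate}
\end{fact}

\begin{proof}
For (1), there are $\Omega(n^2)$ edges that meet $N(x)\cap N(y)$. By the K\H{o}v\'ari--S\'os--Tur\'an theorem there is a copy of $K_{\ell,\ell}$ on new vertices with one side in $N(x)\cap N(y)$. Route the path through it.

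For (2), consider the vertices at positions $0,6,\dots,6(t+s-1)$ of the path. By Fact~\ref{fact:average}, two of them are close. The subpath between them has even length $k$ with $6\le k\le\ell$. By~(1), it can be replaced by a path of length $k-4$.
\end{proof}

\begin{claim}\label{claim:matching}
Every matching of $t+s$ edges in $G$ contains an edge whose ends are far.
\end{claim}

\begin{poc}
Otherwise, by Fact~\ref{fact:paths}(1), these edges are the spines of $t+s$ disjoint thetas. Choose a root in each. By Fact~\ref{fact:average}, some $a$ of the roots have two new common neighbors. Hence $H\subseteq G$.
\end{poc}

Call a set $Y\subseteq V(G)$ \emph{flexible} if it contains two far vertices, each of which is an end of the spine of some theta in $G[Y]$. The two thetas may overlap or coincide.

\begin{claim}\label{claim:flexible}
There are no $t$ disjoint sets, each of size at most $4\ell$ and each containing a theta, such that $s$ of them are flexible.
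\end{claim}

\begin{poc}
Suppose there are. Take two far spine ends from each of $s$ flexible sets, and one spine end from each of the other sets. By Fact~\ref{fact:average}, some $a$ of these $t+s$ vertices have at least $\eta n$ common neighbors. These $a$ vertices are pairwise close, so they lie in different sets. Use them as roots, take one theta from each of the remaining sets, and take two new common neighbors as $z_1,z_2$. This is a copy of $H$.
\end{poc}

\subsection{A sunflower of witnesses}

\begin{claim}\label{claim:pattern}
There are disjoint sets $U,V\subseteq V(G)$, each consisting of pairwise close vertices, such that between $U$ and $V$ there are $M'$ disjoint edges and $M'$ disjoint non-edges. If $s=2$, we may also require that the non-edges between $U$ and $V$ form a matching.
\end{claim}

\begin{poc}
Since $G$ has no clique of order $|H|$, Ramsey's theorem gives a large independent set $I$ that consists of pairwise non-twins if $s=1$, and is shattered if $s=2$.

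Suppose $s=1$. Choose a vertex $u_1$ adjacent to some but not all of $I$. Keep the larger of $I\cap N(u_1)$ and $I\setminus N(u_1)$, choose $v_1$ from the other, and repeat on the set that was kept. We obtain long sequences of distinct vertices $u_i$ and of distinct vertices $v_i$. By passing to a subsequence, we may assume that one of the following holds for all $i<j$: either $u_iv_i$ is an edge and $u_iv_j$ is not, or $u_iv_j$ is an edge and $u_iv_i$ is not.

Suppose $s=2$. List $I$ as $v_1,v_2,\dots$ and choose $u_i$ with $N(u_i)\cap I=I\setminus\{v_i\}$.

In both cases $u_i$ has a neighbor in $I$, so $u_i\notin I$. By Fact~\ref{fact:average} and Ramsey's theorem, we may pass to a subsequence in which the $u_i$ are pairwise close and the $v_i$ are pairwise close. After renumbering, the pairs $u_iv_i$ and the pairs $u_iv_{i+1}$ form the two required matchings.
\end{poc}

Each of the $M'$ disjoint non-edges is blocked, so adding it to $G$ creates a copy of $H$ through it. We apply the sunflower lemma of Erd\H{o}s and Rado~\cite{ER} to the vertex sets of these copies, followed by the pigeonhole principle and by Ramsey's theorem together with Fact~\ref{fact:average}. This gives $M$ of the non-edges, say $e_1,\dots,e_M$, an edge $e$ of $H$, and embeddings $\varphi_i$ of $H$ into $G+e_i$ with the following properties.
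\begin{itemize}
\item Each $\varphi_i$ maps $e$ to $e_i$, and the same end of $e$ is mapped into $U$ for all $i$.
\item Each vertex $w$ of $H$ is either \emph{fixed} or \emph{moving}. If $w$ is fixed, then $\varphi_i(w)$ does not depend on $i$. If $w$ is moving, then $\varphi_i(w)\notin\varphi_j(V(H))$ for all $i\ne j$, and the vertices $\varphi_1(w),\dots,\varphi_M(w)$ are pairwise close.
\end{itemize}
Both ends of $e$ are moving. Since $M'\gg M|H|$, there are at least $t+s$ disjoint edges between $U$ and $V$ that avoid the images of all the $\varphi_i$. We call these edges \emph{spare}.

\begin{claim}\label{claim:moving}
Let $\Theta$ be one of the $t$ thetas of $H$. Suppose that $e\notin E(\Theta)$ and that the root of $\Theta$ is moving. Let $Y\subseteq V(G)$ be a set of at most $2|H|$ vertices that contains no image of a fixed vertex of $\Theta$. Then some flexible set of size at most $4\ell$ is disjoint from $Y$.
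\end{claim}

\begin{poc}
Discard the at most $|Y|$ indices $i$ for which $\varphi_i(\Theta)$ meets $Y$. At least $M/2$ indices remain. For each of them, $\varphi_i(\Theta)$ is a theta in $G$. Denote its spine by $p_ip'_i$, where $p_i$ is the root. If some $p_i$ and $p'_i$ are far, then the vertex set of $\varphi_i(\Theta)$ is flexible, and we are done.

So assume that $p_i$ and $p'_i$ are close for all $i$. By Claim~\ref{claim:matching} the spines do not form a matching, so $p_i'=x$ for a single vertex $x$. Each set $N(x)\cap N(p_i)$ has size at least $\eta n$. Since $M$ is large, at least $\eta n/2$ vertices of $N(x)$ have more than $t+s$ neighbors among the $p_i$. Choose $t+s$ new vertices of this kind and match them greedily to distinct vertices $p_i$. By Claim~\ref{claim:matching}, one edge $bp_i$ of this matching has far ends.

Let $p_j\neq p_i$ be a second neighbor of $b$, and let $p_k,p_{k'}$ be two further roots. All these roots are adjacent to $x$ and are pairwise close. Thus Fact~\ref{fact:paths}(1) gives two internally disjoint paths
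\[
x\,p_k\cdots p_i\,b\qquad\text{and}\qquad x\,p_{k'}\cdots p_j\,b
\]
of length $\ell$, in which the unnamed vertices are new. They form a theta with spine $xb$. The vertices of this theta and of $\varphi_i(\Theta)$ together form a flexible set, because $b$ and $p_i$ are far. This set avoids $Y$ and has size at most $4\ell$.
\end{poc}

\subsection{Completing the proof}
We distinguish three cases, according to the position of $e$ in $H$.

\medskip
\noindent\textbf{Case 1: $e$ lies on an arc.}
Write $e_1=uv$ and take a spare edge $u^*v^*$, where $u,u^*\in U$ and $v,v^*\in V$. Replace $uv$ by a path $u\,w\,u^*v^*w'v$, where $w,w'$ are new. The arc becomes a path of length $\ell+4$ in $G$, and Fact~\ref{fact:paths}(2) restores its length to $\ell$. Together with the rest of $\varphi_1(H)$ this is a copy of $H$ in $G$, a contradiction.

\medskip
\noindent\textbf{Case 2: $e$ is the spine of a theta $\Theta$.}
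By the symmetry between $U$ and $V$, assume that the root of $\Theta$ is mapped into $U$. Let $Q_1$ be the image of the first arc of $\Theta$ under $\varphi_1$, and let $Q_2$ be the image of the second arc under $\varphi_2$. Both are paths from $U$ to $V$ in $G$. They are vertex-disjoint, as the ends of $e$ are moving, and they avoid $\varphi_1(H-V(\Theta))$.

If $s=1$, use Claim~\ref{claim:matching} to choose a spare edge $u^*v^*$ with far ends. Extend each of $Q_1,Q_2$ to a $u^*$--$v^*$ path by adding a path of length two at each end, and shorten both by Fact~\ref{fact:paths}(2). We obtain a theta with spine $u^*v^*$. Its vertex set is flexible and avoids the other $t-1$ thetas of $\varphi_1(H)$. This contradicts Claim~\ref{claim:flexible}.

If $s=2$, let $u\in U$ be the end of $Q_1$, and let $v^*\in V$ be an end of a spare edge. Then $uv^*\in E(G)$, since the only non-neighbor of $u$ in $V$ lies on $Q_1$. Extend $Q_1$ to $v^*$ by a path of length four. Extend $Q_2$ to a $u$--$v^*$ path by adding a path of length two at each end. After shortening both, we have a theta with spine $uv^*$ and root $u$. It can replace $\varphi_1(\Theta)$, so $H\subseteq G$, a contradiction.

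\medskip
\noindent\textbf{Case 3: $e=z\rho$, where $z\in\{z_1,z_2\}$ and $\rho$ is a root.}
Now $\varphi_1$ maps all $t$ thetas of $H$ to thetas of $G$, and $\rho$ is moving.

Suppose that at least $s$ roots are moving. We replace the corresponding $s$ thetas of $\varphi_1(H)$ by flexible sets, one after the other, using Claim~\ref{claim:moving}. In each application, let $Y$ consist of the vertices of the other $t-1$ thetas of $\varphi_1(H)$ and of the flexible set already found, if there is one. The first flexible set avoids the other thetas of $\varphi_1(H)$, so the hypothesis on $Y$ also holds in the second application. The result contradicts Claim~\ref{claim:flexible}.

Otherwise $s=2$ and $\rho$ is the only moving root. Then $\varphi_2(z)$ and $\varphi_3(z)$ are adjacent to the images of the $a-1$ fixed neighbors of $z$. They are also adjacent to $\varphi_1(\rho)$, because the non-edges between $U$ and $V$ form a matching. They lie outside the image of $\varphi_1$, so they can serve as $z_1,z_2$. Again $H\subseteq G$, a contradiction.

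\medskip
Hence $\delta_\star(H)\le\alpha$ for every $\alpha>\theta$. This completes the proof of Theorem~\ref{thm:exact}.\qed

\section{Templates}\label{sec:templates}

In this section $H$ is an arbitrary non-bipartite graph, $h=|H|$ and $K=2h^2$. Fix $\star\in\{\B,\VC\}$. Let $\Gamma=\{0\}$ if $\star=\B$, and $\Gamma=\{0,1\}$ if $\star=\VC$.

\subsection{Certificates}
A \emph{frame} of order $m$ is a map $f:\binom{[m]}2\to\Gamma$. We regard it as an edge-colored complete graph with ordered vertices, which we call \emph{indices}. Copies of frames always preserve order and colors. For each $m$, let $f_m$ be the frame obtained by listing all frames of order $m$ one after another and giving the remaining pairs color $0$.

The \emph{names} over a frame are the pairs $(k,ij)$, where $k\in[h+2]$ and $i<j$ are indices. For $X\subseteq V(G)$, we say that a non-edge within $X$ is \emph{blocked in $X$} if adding it to $G[X]$ creates a copy of $H$.

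\begin{definition}
A \emph{certificate} over $f$ in a graph $G$ is a map $\phi$, not necessarily injective, from the names over $f$ to $V(G)$, with the following property. Write $X_{ij}=\{\phi(k,ij):k\in[h+2]\}$. There are vertices $u_i,v_i$ such that for all $i<j$ we have $\phi(1,ij)=u_i$ and $\phi(2,ij)=v_j$, and moreover:
\begin{itemize}
\item If $\star=\B$, then $u_i=v_i$ for all $i$. For all $i<j$, some $y\in X_{ij}$ is adjacent to one of $v_i,v_j$, and forms with the other a non-edge that is blocked in $X_{ij}$.
\item If $\star=\VC$, then for all $i<j$ the pair $u_iv_j$ is an edge if $f(ij)=1$, and is a non-edge blocked in $X_{ij}$ if $f(ij)=0$.
\end{itemize}
\end{definition}

Being a certificate can be checked on three indices at a time.

\begin{lemma}\label{lem:cert}
\begin{enumerate}[\upshape(1)]
\item For every $C$ there is $m_0$ such that the following holds for all $m\ge m_0$. If $G$ is $H$-free and has a certificate over $f_m$, then every $H$-free supergraph $G'$ of $G$ has $\kappa_\star(G')\ge C$.
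\item For every frame $f$ there is $C$ such that every maximal $H$-free graph $G$ with $\kappa_\star(G)\ge C$ has a certificate over $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), recall that blocked non-edges survive in $G'$. If $\star=\B$, the vertices $v_i$ are therefore pairwise non-twins in $G'$. If $\star=\VC$, take a frame of order $2^C+C$ whose first $2^C$ indices are joined to the last $C$ in all possible ways. A copy of it in $f_m$ gives a shattered set of size $C$.

For (2), Ramsey's theorem gives a large independent set $I$ that consists of pairwise non-twins if $\star=\B$, and is shattered if $\star=\VC$. Choose distinct vertices $v_i\in I$. If $\star=\B$, take for each pair $i<j$ a vertex $y$ adjacent to exactly one of $v_i,v_j$. If $\star=\VC$, take for each $i$ a vertex $u_i$ that has a neighbor in $I$ and has the adjacencies to the $v_j$, $j>i$, prescribed by $f$. These vertices lie outside $I$. By maximality, each relevant non-edge is blocked in a set of $h$ vertices, which we include in $X_{ij}$.
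\end{proof}

Since adding edges does not lower the minimum degree, Lemma~\ref{lem:cert} has two consequences.
\begin{enumerate}[(C1)]
\item If for infinitely many $m$ some $H$-free graph $G$ with $\delta(G)\ge\alpha|G|$ has a certificate over $f_m$, then $\delta_\star(H)\ge\alpha$.
\item If $\alpha<\delta_\star(H)$, then for every frame $f$ there are arbitrarily large $H$-free graphs $G$ with $\delta(G)\ge\alpha|G|$ that have a certificate over $f$.
\end{enumerate}

\subsection{Definition of templates}
A \emph{scheme} is a rule that declares two names $(k,ij)$ and $(k',i'j')$ over a frame to be equal, adjacent, or neither. The decision may depend only on $k,k'$, on the frame induced on $\{i,j,i',j'\}$, and on the positions of $i,j,i',j'$ in it. We require that for every frame $f$ the rule defines a graph $O(f)$ on the equality classes of names, and that the map sending each name to its class is a certificate in $O(f)$. These requirements involve at most six indices at a time. So there are finitely many schemes, and they can be listed.

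A \emph{block} of width $q$ is a family $N$ of sets $N(k,\gamma)\subseteq[q]^2$, one for each $k\in[h+2]$ and $\gamma\in\Gamma$. For a frame $f$ and a map $\pi$ from its indices to $[q]$, put
\[
N[f,\pi]=\big\{(k,ij):\ (\pi(i),\pi(j))\in N(k,f(ij))\big\}.
\]

\begin{definition}
A \emph{$\star$-template} $\T$ consists of a scheme, a graph $R$, and blocks $N_c$, $c\in V(R)$, of a common width $q$. For a frame $f$ of order $m$ and $n\in\mathbb N$, the graph $\T(f,n)$ is obtained from $O(f)$ as follows.
\begin{itemize}
\item For each $c\in V(R)$ and each $\pi:[m]\to[q]$, add a set $V_{c,\pi}$ of $n$ vertices.
\item Make $V_{c,\pi}$ complete to $V_{c',\pi'}$ whenever $cc'\in E(R)$.
\item Make $V_{c,\pi}$ complete to every vertex of $O(f)$ that has a name in $N_c[f,\pi]$.
\end{itemize}
The template is \emph{$H$-free} if $\T(f,h)$ is $H$-free for every frame $f$ of order at most $K$. Its \emph{degree} is
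\[
d(\T)=\min\bigg\{\frac{\delta(R)}{|R|},\ \ \min_{k,\gamma}\ \frac1{|R|q^2}\sum_{c\in V(R)}|N_c(k,\gamma)|\bigg\}.
\]
\end{definition}

\begin{lemma}\label{lem:easy}
If $\T$ is an $H$-free $\star$-template, then $\delta_\star(H)\ge d(\T)$.
\end{lemma}

\begin{proof}
Suppose that some $\T(f,n)$ contains a copy of $H$. Choose a name for each vertex of the copy in $O(f)$. Also, for each edge of the copy between $O(f)$ and a set $V_{c,\pi}$, choose a name in $N_c[f,\pi]$ that gives rise to it. This uses at most $h^2$ names, and so at most $K$ indices. Let $g$ be the frame on these indices. Restricting the maps $\pi$ gives a copy of $H$ in $\T(g,h)$, a contradiction.

So $\T(f_m,n)$ is $H$-free. It has a certificate over $f_m$, and its minimum degree is at least $(d(\T)-o(1))|\T(f_m,n)|$ as $n\to\infty$. Now apply (C1).
\end{proof}

\subsection{Main lemma}
Let $Z$ be a random set of names over a frame. For a set $I$ of indices, let $Z|_I$ consist of the names in $Z$ that have both indices in $I$. Say that $Z$ is \emph{$m$-homogeneous} if the following holds whenever $I,J$ have size at most $m$ and induce the same frame: after identifying $I$ with $J$ in order, the probabilities of any given outcome of $Z|_I$ and of $Z|_J$ differ by at most $1/m$.

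The main lemma replaces a homogeneous random set by finitely many blocks. The blocks contain each name almost as often as $Z$ does, and they only produce patterns that $Z$ produces with substantial probability.

\begin{lemma}\label{lem:main}
For every $\eps>0$ there is $m\ge K$ with the following property. If $Z$ is an $m$-homogeneous random set of names over $f=f_m$, then there are blocks $N_1,\dots,N_p$ of a common width $q$ such that:
\begin{enumerate}[\upshape(1)]
\item for every name $(k,ij)$,
\[
\frac1{pq^2}\sum_{b=1}^p|N_b(k,f(ij))|\ge\PP\big((k,ij)\in Z\big)-\eps;
\]
\item for every $b\in[p]$, every set $I$ of at most $K$ indices and every $\pi:I\to[q]$,
\[
\PP\big(N_b[f|_I,\pi]\subseteq Z\big)\ge1/m.
\]
\end{enumerate}
\end{lemma}

An array $(Y_{ij})_{i<j}$ indexed by pairs of natural numbers is \emph{contractable} if its distribution is invariant under all strictly increasing maps $\mathbb N\to\mathbb N$. We use the following representation theorem.

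\begin{theorem}[Kallenberg~\cite{Kal}]\label{thm:kal}
Every contractable array $(Y_{ij})_{i<j}$ with values in a finite set has the same distribution as $(\Phi(\xi,\xi_i,\xi_j,\xi_{ij}))_{i<j}$ for some measurable function $\Phi$ on $[0,1]^4$. Here $\xi$, the $\xi_i$ and the $\xi_{ij}$ are independent and uniform on $[0,1]$.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Suppose that there is a counterexample $Z_m$ for every $m\ge K$. Pass to a subsequence along which, for every frame $g$, the distribution of the restriction of $Z_m$ to a copy of $g$ in $f_m$ converges to a distribution $\mu_g$. By homogeneity, the convergence is uniform over the copies of $g$. Hence the $\mu_g$ are consistent under restriction.

We shall find blocks that satisfy (1) for these limits with $\eps/2$ in place of $\eps$, and that satisfy
\begin{equation}\label{eq:positive}
\mu_g\big(N_b[g,\pi]\subseteq Z\big)>0\qquad\text{for all $b$, all frames $g$ of order at most $K$, and all $\pi$.}
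\end{equation}
These are finitely many conditions. So the same blocks satisfy (1) and (2) for $Z_m$ when $m$ is large, which is a contradiction.

Color the pairs of $\mathbb N$ by independent uniform colors $\gamma_{ij}\in\Gamma$. Given the colors, use Kolmogorov's extension theorem to sample a set $Z$ of names whose finite restrictions have the distributions $\mu_g$. Put $\sigma_{ij}=\{k:(k,ij)\in Z\}$. The array $(\gamma_{ij},\sigma_{ij})_{i<j}$ is contractable, so we may represent it by a function $\Phi$ as in Theorem~\ref{thm:kal}. Let $P_{\gamma,\sigma}(\xi,x,y)$ be the measure of $\{w:\Phi(\xi,x,y,w)=(\gamma,\sigma)\}$.

\begin{claim}\label{claim:colors}
For each $\gamma\in\Gamma$ we have $\sum_\sigma P_{\gamma,\sigma}=1/|\Gamma|$ almost everywhere.
\end{claim}

\begin{poc}
Let $W=\sum_\sigma P_{\gamma,\sigma}-1/|\Gamma|$. The colors of the pairs $13,14,23,24$ are independent and uniform. Hence
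\[
0=\mathbb E\prod_{i\in\{1,2\},\,j\in\{3,4\}}W(\xi,\xi_i,\xi_j)=\int\Big(\int W(\xi,x,y)W(\xi,x',y)\,dy\Big)^2dx\,dx'\,d\xi .
\]
For almost every $\xi$, the integral operator $T$ with kernel $W(\xi,\cdot,\cdot)$ therefore satisfies $TT^*=0$. So $W=0$ almost everywhere.
\end{poc}

Fix $q\ge4/\eps$. We construct a random block $N$. Choose $\xi,x_1,\dots,x_q$ independently and uniformly from $[0,1]$. For distinct $r,r'\in[q]$ and $\gamma\in\Gamma$, choose a set $\sigma^\gamma_{rr'}$, taking the value $\sigma$ with probability $|\Gamma|P_{\gamma,\sigma}(\xi,x_r,x_{r'})$. By Claim~\ref{claim:colors}, this is almost surely a probability distribution. Put
\[
N(k,\gamma)=\{(r,r'):\ r\ne r',\ k\in\sigma^\gamma_{rr'}\}.
\]
The expectation of $|N(k,\gamma)|/q^2$ is $(1-1/q)\,\PP(k\in\sigma_{12}\mid\gamma_{12}=\gamma)$. By the law of large numbers, sufficiently many independent copies $N_1,\dots,N_p$ of $N$ satisfy the limit form of (1) with positive probability. It remains to show that $N$ satisfies~\eqref{eq:positive} almost surely.

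For $r\ne r'$ and $\gamma\in\Gamma$, let
\[
D^\gamma_{rr'}=\big\{(x,y):\ P_{\gamma,\sigma^\gamma_{rr'}}(\xi,x,y)>0\big\}.
\]
Almost surely $(x_r,x_{r'})$ belongs to this set. Given $\xi$, there are only finitely many possibilities for the set. So by Lebesgue's density theorem, $(x_r,x_{r'})$ is almost surely a density point of it.

Fix such an outcome, a frame $g$ of order $m'\le K$, and a map $\pi:[m']\to[q]$. Choose each $\xi_i$ independently and uniformly from the interval of radius $\tau$ around $x_{\pi(i)}$. If $\tau$ is small, then with positive probability
\[
(\xi_i,\xi_j)\in D^{g(ij)}_{\pi(i)\pi(j)}\qquad\text{for all $i<j$ with $\pi(i)\ne\pi(j)$.}
\]
Given $\xi$ and such values of the $\xi_i$, the entries of the array on $[m']$ are independent. A pair with $\pi(i)\ne\pi(j)$ takes the value $\big(g(ij),\sigma^{g(ij)}_{\pi(i)\pi(j)}\big)$ with positive probability. A pair with $\pi(i)=\pi(j)$ contributes no name to $N[g,\pi]$, and by Claim~\ref{claim:colors} it receives the color $g(ij)$ with probability $1/|\Gamma|$. Consequently, conditional on $\xi$, the following event has positive probability: the colors on $[m']$ form $g$, and $N[g,\pi]\subseteq Z$.

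On the other hand, let $X$ be a set of names over $g$ with $\mu_g(X\subseteq Z)=0$. Then for almost every $\xi$, the event that the colors form $g$ and $X\subseteq Z$ has conditional probability zero. There are finitely many pairs $(g,X)$. So almost surely no $N[g,\pi]$ is such a set $X$. This proves~\eqref{eq:positive}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:formula}}
We use Szemer\'edi's regularity lemma and the associated embedding lemma in their standard forms, see~\cite{KS}. We also use the Ramsey theorem for ordered graphs of Ne\v{s}et\v{r}il and R\"odl~\cite{NR} and Abramson and Harrington~\cite{AH}. Applied once for each frame of order at most $m$, it gives the following statement. For all $m$ and $c$ there is a frame $f^*$ such that, whenever the sets of at most $m$ indices of $f^*$ are colored with $c$ colors, some copy of $f_m$ has the property that the color of a subset depends only on the frame it induces.

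\begin{proof}[Proof of the formula]
By Lemma~\ref{lem:easy} and the positivity of $\delta_\star(H)$~\cite{GHL}, it suffices to find, for $0<\alpha<\delta_\star(H)$ and $\eps>0$, an $H$-free template of degree at least $\alpha-2\eps$. Let $m$ be given by Lemma~\ref{lem:main}, and choose $\eps'\ll\eps,1/m,1/h$. Let $M$ bound the number of clusters in an $\eps'$-regular partition. Let $f^*$ be a Ramsey frame as above, for a number of colors that is large in terms of $m,h,M$. By (C2), there is an arbitrarily large $H$-free graph $G$ with $\delta(G)\ge\alpha|G|$ and with a certificate $\phi$ over $f^*$.

The regularity lemma gives at most $M$ clusters $V_c$ of equal size, which cover all but $\eps'|G|$ vertices. The reduced graph $R_0$, whose edges are the $\eps'$-regular pairs of density at least $\eps$, satisfies $\delta(R_0)\ge(\alpha-2\eps)|R_0|$. For a cluster $V_c$, choose $w\in V_c$ uniformly at random, and let $Z_c$ be the set of names whose images under $\phi$ are adjacent to $w$. The minimum degree of $G$ gives
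\begin{equation}\label{eq:degree}
\frac1{|R_0|}\sum_{c}\PP\big((k,ij)\in Z_c\big)\ge\alpha-\eps'\qquad\text{for every name }(k,ij).
\end{equation}

Color each set $I$ of at most $m$ indices by the following data:
\begin{itemize}
\item which names over $I$ have equal images under $\phi$, and which have adjacent images;
\item for every cluster $V_c$, the probabilities of all outcomes of $Z_c|_I$, rounded down to multiples of $1/m$.
\end{itemize}
The number of colors is bounded in terms of $m,h,M$. Restrict to a copy of $f_m$ on which the color of $I$ depends only on the induced frame. This copy contains all frames of order at most six, so the first piece of data defines a scheme. By the second, every $Z_c$ is $m$-homogeneous.

Apply Lemma~\ref{lem:main} to each $Z_c$, obtaining blocks $N_{c,1},\dots,N_{c,p}$. We may take $p$ and the width $q$ to be the same for all $c$. Indeed, the conclusions of the lemma are preserved if we repeat all blocks equally often, or replace every element of $[q]$ by the same number of copies. Let $R$ be the blowup of $R_0$ on $V(R_0)\times[p]$, and give the vertex $(c,b)$ the block $N_{c,b}$. This defines a template $\T$. By~\eqref{eq:degree} and Lemma~\ref{lem:main}(1), we have $d(\T)\ge\alpha-2\eps$.

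Suppose that $\T(g,h)$ contains a copy of $H$ for some frame $g$ of order at most $K$. Identify $g$ with a copy of it inside our copy of $f_m$. By the definition of the scheme, $\phi$ embeds $O(g)$ into $G$. We use it to place the vertices of $H$ that lie in $O(g)$.

Every other vertex $x$ of $H$ lies in a set $V_{(c,b),\pi}$. By Lemma~\ref{lem:main}(2), at least $|V_c|/m$ vertices of $V_c$ are adjacent to the images of all names in $N_{c,b}[g,\pi]$. Call these the candidates for $x$. Each candidate is adjacent to all neighbors of $x$ that have already been placed. Each edge of $H$ between two unplaced vertices corresponds to an $\eps'$-regular pair of density at least $\eps$. Since $\eps'\ll\eps,1/m,1/h$, the candidate sets inherit regularity and density from these pairs. As $G$ is large, the embedding lemma completes a copy of $H$ in $G$, a contradiction. Thus $\T$ is $H$-free.
\end{proof}

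\begin{proof}[The algorithm]
Templates can be enumerated and tested for being $H$-free. By the formula, this produces rational lower bounds that converge to $\delta_\star(H)$. It remains to produce upper bounds that converge to it.

For $m\ge2$, let $L_m$ be the number of names over $f_m$, and put $n_m=10^4m^4L_m$. Let $\beta_m$ be the maximum of $\delta(J)/n_m$ over all $H$-free graphs $J$ on $n_m$ vertices that have a certificate over $f_m$, with $\beta_m=0$ if there is no such graph. This number is found by a finite search. By (C1), $\limsup_m\beta_m\le\delta_\star(H)$.

We claim that $\delta_\star(H)\le\beta_m+1/m$ for every $m\ge 2$. Let $\alpha<\delta_\star(H)$. By (C2), take a very large $H$-free graph $G$ with $\delta(G)\ge\alpha|G|$ and a certificate over $f_m$. Let $J$ be the subgraph on $n_m$ vertices induced by the image of the certificate and a uniformly random set of further vertices. By Hoeffding's inequality for sampling without replacement, the probability that some vertex of $J$ has degree less than $(\alpha-1/m)n_m$ in $J$ is at most $n_m\exp(-n_m/(16m^2))<1$. Hence $\beta_m\ge\alpha-1/m$, and the claim follows.

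So the numbers $\beta_m+1/m$ are upper bounds that converge to $\delta_\star(H)$. The algorithm computes lower and upper bounds in turn, and stops when two of them differ by at most $\eps$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

We have shown that, for each of the two thresholds, the set of values on $3$-chromatic graphs contains every rational number in $(0,\frac12)$ and consists of computable numbers. Since the supremum in Theorem~\ref{thm:formula} need not be attained a priori, the following question remains.

\begin{problem}
Is there a graph whose blowup threshold or VC-dimension threshold is irrational?
\end{problem}

\subsection{Larger chromatic number}
For $r$-chromatic graphs, both thresholds lie in $\big(\frac{r-3}{r-2},\frac{r-2}{r-1}\big]$, see~\cite{GHL}. Our rerouting argument relies on long paths, and we do not know an analogue of it for $r\ge4$.

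\begin{problem}
Is $\frac12$ a jump for $\delta_{\B}$? If not, are the blowup thresholds dense in $[0,1]$?
\end{problem}

\subsection{Homomorphism thresholds}
The proof of Theorem~\ref{thm:formula} applies to a finite family $\mathcal F$ of forbidden graphs, with $h$ the largest order of a member and with the supremum of the empty set taken to be zero. Suppose that every homomorphic image of a member of $\mathcal F$ contains a member of $\mathcal F$. This holds for a clique, and for the family of all odd cycles up to a given length. Then blowups of $\mathcal F$-free graphs are $\mathcal F$-free. So a maximal $\mathcal F$-free graph has a bounded $\mathcal F$-free homomorphic image if and only if it has boundedly many twin classes. Hence $\delta_{\hom}(\mathcal F)=\delta_{\B}(\mathcal F)$, and the formula and the algorithm also give the homomorphism threshold of every such family. A single odd cycle of length at least five does not satisfy the hypothesis, and our results do not determine its homomorphism threshold.

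\begin{thebibliography}{99}

\bibitem{AH} F.~G. Abramson and L.~A. Harrington. Models without indiscernibles. \emph{J. Symbolic Logic}, 43:572--600, 1978.

\bibitem{ABGKM} P.~Allen, J.~B\"ottcher, S.~Griffiths, Y.~Kohayakawa, and R.~Morris. The chromatic thresholds of graphs. \emph{Adv. Math.}, 235:261--295, 2013.

\bibitem{BES} W.~G. Brown, P.~Erd\H{o}s, and M.~Simonovits. Extremal problems for directed graphs. \emph{J. Combin. Theory Ser. B}, 15:77--93, 1973.

\bibitem{ES} O.~Ebsen and M.~Schacht. Homomorphism thresholds for odd cycles. \emph{Combinatorica}, 40:39--62, 2020.

\bibitem{ElS} G.~Elek and B.~Szegedy. A measure-theoretic approach to the theory of dense hypergraphs. \emph{Adv. Math.}, 231:1731--1772, 2012.

\bibitem{ER} P.~Erd\H{o}s and R.~Rado. Intersection theorems for systems of sets. \emph{J. London Math. Soc.}, 35:85--90, 1960.

\bibitem{ErS} P.~Erd\H{o}s and M.~Simonovits. On a valence problem in extremal graph theory. \emph{Discrete Math.}, 5:323--334, 1973.

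\bibitem{GHL} L.~Gishboliner, X.~Huang, and H.~Liu. Homomorphism and VC-dimension thresholds: spectra and separations. arXiv:2608.24623, 2026.

\bibitem{GL} W.~Goddard and J.~Lyle. Dense graphs with small clique number. \emph{J. Graph Theory}, 66:319--331, 2011.

\bibitem{HL} X.~Huang and H.~Liu. Minimum-degree thresholds beyond bounded colourability. arXiv:2610.39759, 2026.

\bibitem{HLR} X.~Huang, H.~Liu, and M.~Rong. On the spectrum and structure of blowup thresholds. arXiv:2607.03035, 2026.

\bibitem{HLRX} X.~Huang, H.~Liu, M.~Rong, and Z.~Xu. Interpolating chromatic and homomorphism thresholds. arXiv preprint, 2025.

\bibitem{Kal} O.~Kallenberg. Symmetries on random arrays and set-indexed processes. \emph{J. Theoret. Probab.}, 5:727--765, 1992. See also Chapter~7 of \emph{Probabilistic Symmetries and Invariance Principles}, Springer, 2005.

\bibitem{KS} J.~Koml\'os and M.~Simonovits. Szemer\'edi's regularity lemma and its applications in graph theory. In \emph{Combinatorics, Paul Erd\H{o}s is Eighty, Vol.~2}, pages 295--352. J\'anos Bolyai Math. Soc., 1996.

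\bibitem{Luc} T.~{\L}uczak. On the structure of triangle-free graphs of large minimum degree. \emph{Combinatorica}, 26:489--493, 2006.

\bibitem{NR} J.~Ne\v{s}et\v{r}il and V.~R\"odl. Partitions of finite relational and set systems. \emph{J. Combin. Theory Ser. A}, 22:289--312, 1977.

\bibitem{San} M.~Sankar. Homotopy and the homomorphism threshold of odd cycles. arXiv:2206.07525, 2022.

\bibitem{WWX} J.~Wang, S.~Wang, and Z.~Xu. The homomorphism threshold of odd cycle $C_{2k-1}$ is below $\frac1{2k-1}$. arXiv:2609.20237, 2026.

\end{thebibliography}

\end{document}
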